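\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\Tr}{Tr}
\journalname{}
\begin{document}

\title{A quantum broadcasting multiple blind signature scheme with unconditional security and logarithmic quantum communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Multiple blind signature with logarithmic quantum communication}
\institute{}
\maketitle

\begin{abstract}
Zhang, Qiu and Zou repaired a teleportation-based broadcasting multiple blind signature scheme by adding a hash function, a public board and a modified quantum one-time pad. Their scheme uses a number of qubits linear in the message length $n$. In this paper, we first show that an outsider can change the signed message in it with probability $64/81$. We then present a scheme in which each signatory receives only $O(k\log(2+n/k))$ qubits, where $2^{-k}$ bounds the probability of cheating. The multiple signature is a classical string of the same length, for any number of signatories. Blindness is perfect against all other participants together, and unforgeability holds against every unbounded coalition as long as the verifier and one signatory are honest. No computational assumption or trusted dealer is needed. Finally, we prove that these guarantees require $\Omega(k+\log n)$ qubits even when classical communication is free. In particular, no classical scheme can provide them.
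\end{abstract}

\section{Introduction}

Shor's algorithm \cite{Shor} breaks the digital signatures based on factoring and discrete logarithms. Quantum signatures \cite{GC} aim at security that does not depend on the attacker's computing power. In a blind signature \cite{Chaum}, the signatory approves a message that he cannot read. In a broadcasting multiple blind signature \cite{Tian}, a sender Alice obtains such approval from $t$ signatories in parallel, a collector Charlie combines their answers, and a receiver Bob verifies the result.

Such a scheme has to meet four requirements. (1) No disavowal: a signature accepted by Bob must also convince Charlie. (2) No forgery: one signing session must not yield signatures on two messages, which is the usual one-more unforgeability \cite{JLO,PS}. (3) Blindness: the signatories must learn nothing about the message. (4) Integrity: nobody may replace Alice's message by another one.

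Many quantum signature schemes that were argued secure against a list of attacks have later been broken \cite{Gao,JL}. Zhang, Qiu and Zou \cite{ZQZ} broke the scheme of Tian et al.\ \cite{Tian} and proposed an improved one. Later variants use GHZ states and consider some collusions \cite{ZQZM}, use partially entangled states \cite{ZH}, or make the signature length independent of $t$ \cite{XL}. To our knowledge, all of them spend at least one qubit per message bit, and none has a quantitative security proof against general attacks.

Three other lines of work are close to this problem. Hara et al.\ \cite{Hara} constructed unconditionally secure classical blind signatures, with a trusted authority who distributes the keys. Signatures that are not blind can handle long messages with short keys by universal hashing \cite{Amiri,OTUH}. That method does not carry over directly: if Alice hashes the message herself, she knows the hash function, and with unbounded power she can find collisions.

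The closest work is on the signing tokens of Ben-David and Sattath \cite{BS}. A token is a quantum state that lets its holder sign one message, which the issuer never sees. Unconditionally secure tokens with private verification are known for one-bit messages \cite{BS,BSS}. Longer messages are signed either bit by bit, with $\Omega(n)$ qubits, or after computationally secure hashing. Shmueli and Zhandry \cite{SZ} reduced the token size to linear in the security parameter, using an oracle or computational assumptions. We know of no earlier scheme that signs $n$ bits blindly with $o(n)$ qubits and needs no assumption, oracle or trusted dealer.

Here we give such a scheme. It meets all four requirements with error at most $2^{-k}$ and uses $O(k\log(2+n/k))$ qubits per signatory (Theorem~\ref{thm:main}). We also prove a lower bound of $\Omega(k+\log n)$ qubits (Theorem~\ref{thm:lower}). The idea is that the signatories jointly leave Alice with states $|0,x\rangle\pm|1,y\rangle$, where $x$ and $y$ are secret positions in a long codeword of her message. She can produce a parity equation involving these two codeword bits without learning the positions, but she cannot reliably do so for two codewords.

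Several ingredients are known. The parity equation is the one used by Brakerski, Koppula, Vazirani and Vidick \cite{BKVV} in a proof of quantumness, with a random oracle in place of our code. Superpositions of two strings serve as one-bit tokens in \cite{MPY}. Writing a codeword into the phases of a few qubits comes from quantum fingerprinting \cite{BCWW}. The secret forwarding of keys follows Wallden et al.\ \cite{WDKA}, and Alice's own tag is a Wegman--Carter tag \cite{WC}. Bounding a forgery probability by an operator norm is familiar from quantum money \cite{MVW}. Our lower bound starts from the purification argument of Mayers \cite{Mayers} and Lo and Chau \cite{LC}.

The paper proceeds as follows. Section~\ref{sec:review} recalls the protocol of Ref.~\cite{ZQZ}, and Section~\ref{sec:attack} attacks it. Section~\ref{sec:scheme} presents the new scheme, and Section~\ref{sec:security} proves its security. Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:end} concludes.

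\section{Review of the protocol of Ref.~\cite{ZQZ}}
\label{sec:review}

The participants are Alice, the signatories $U_1,\dots,U_t$, Charlie and Bob. The message is $m\in\{0,1\}^n$. We write $X,Y,Z$ for the Pauli operators. Each encrypted qubit is encrypted by an operator
\begin{equation}
E=PTP',\qquad T=\frac{i}{\sqrt3}(X-Y+Z),
\end{equation}
taken from Ref.~\cite{Kim}. Here $P$ and $P'$ are Pauli operators, up to phase, selected by a hash of a secret key and a fresh random string.

(1) Initial phase. Alice chooses a random $r\in\{0,1\}^n$. She sends the encrypted computational basis state $|m\rangle$ to Bob and the encrypted state $|r\rangle$ to Charlie. Both decrypt and measure.

(2) Individual signature phase. Alice encodes $m\oplus r$ in $n$ qubits and sends them, encrypted, to $U_i$. He teleports them to Charlie. His signature consists of the Bell measurement outcomes, masked by a key, and a salted hash of the masked outcomes. Charlie recovers $m\oplus r$, removes $r$, and sends the result $m^*$ to Bob.

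(3) Multiple signature phase. Charlie checks that all signatories led to the same $m^*$. Bob accepts if $m^*$ equals his copy of $m$ and the hash values announced on a public board are correct. A dispute about the message is settled by a vote of Alice, Bob and Charlie.

\section{Cryptanalysis of the protocol of Ref.~\cite{ZQZ}}
\label{sec:attack}

\subsection{The eavesdropper Eve can modify the signed message}

The security argument of Ref.~\cite{ZQZ} considers modifications of a ciphertext that succeed with certainty. A modification that succeeds with high probability is enough for an attack.

\begin{proposition}
Let $e_j$ be the $j$-th unit vector. For every hash function and all keys, an outsider can make Bob accept $m\oplus e_j$ with probability $64/81$.
\end{proposition}

\begin{proof}
Eve applies $Z$ to the $j$-th qubit of each of the two ciphertexts of the initial phase. After decryption, this qubit has undergone $E^\dagger ZE=\pm P'^\dagger T^\dagger ZTP'$, where
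\begin{equation}
T^\dagger ZT=\tfrac13(2X-2Y-Z).
\end{equation}
Conjugation by $P'$ only changes the signs of the three terms. Hence the diagonal entries of $E^\dagger ZE$ have modulus $1/3$, and the measured bit is flipped with probability $8/9$. With probability $(8/9)^2$, Bob holds $m\oplus e_j$ and Charlie holds $r\oplus e_j$. Then $m^*=m\oplus e_j$ for every signatory. The hash values are untouched, so all checks pass. \qed
\end{proof}

In that case Bob and Charlie honestly report the same wrong message, and Alice loses the vote.

\subsection{Two participants together can break the protocol}

The protocol relies on the absence of collusion in two ways. First, Charlie computes $m$, so a signatory allied with him learns it. Second, the Bell outcomes in teleportation are uniform and independent of the teleported state. The published signature is therefore independent of $m$, and any two voters can attach it to any message. The scheme below tolerates both kinds of collusion.

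\section{An improved scheme}
\label{sec:scheme}

We first introduce the code and the phase operators that the scheme uses. Logarithms are to base two, $u\cdot z$ is the inner product modulo two, and $H$ is the Hadamard gate.

Let $k\ge1$ be the security parameter. There are $36k$ \emph{registers} of $\ell+1$ qubits each, and we put $N=2^\ell$. Each register $j$ has a public function
\[
c_j:\{0,1\}^n\times\{0,1\}^\ell\longrightarrow\{0,1\}.
\]
We say that $j$ \emph{separates} $m$ and $m'$ if
\begin{equation}
\label{eq:sep}
\Big|\sum_{z\in\{0,1\}^\ell}(-1)^{c_j(m,z)\oplus c_j(m',z)\oplus u\cdot z}\Big|\le\frac N8
\qquad\text{for all }u\in\{0,1\}^\ell .
\end{equation}
The family $(c_j)$ is \emph{admissible} if, for all $m\ne m'$, at most $2k$ registers fail to separate $m$ and $m'$.

\begin{lemma}
\label{lem:code}
(a) An admissible family exists for $\ell=\max\{12,\lceil\log(n/k)\rceil+8\}$.
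(b) An explicit admissible family, computable in polynomial time, exists for $\ell=2\lceil\log n\rceil+8$.
\end{lemma}

\begin{proof}
(a) Put $c_j(m,z)=g_{j,z}\cdot m$ with independent uniform $g_{j,z}\in\{0,1\}^n$. For a fixed nonzero difference $m\oplus m'$, the bits $g_{j,z}\cdot(m\oplus m')$ are independent and uniform. By Hoeffding's inequality and a union bound over $u$, each register violates Eq.~(\ref{eq:sep}) with probability at most $p=2Ne^{-N/128}$, independently of the others. Since $\ell\ge12$, we have $\ell+20\le N/128$. Since also $N\ge256n/k$,
\[
\log\frac1p=\frac{N\log e}{128}-\ell-1\ge19+\frac{N(\log e-1)}{128}\ge19+\frac{n}{2k}.
\]
A union bound over the differences and over the sets of $2k$ registers shows that the family fails to be admissible with probability at most $2^n2^{36k}p^{2k}\le2^{-2k}$.

(b) Identify $\{0,1\}^\ell$ with the field $\mathbb F_N$, and let $\mathrm{tr}$ be the trace to $\mathbb F_2$. Split $m$ into $h=\lceil n/\ell\rceil$ field elements $m_1,\dots,m_h$, and for every $j$ put
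\[
c_j(m,z)=\mathrm{tr}\Big(\sum_{i=1}^h m_iz^{2i+1}\Big).
\]
Every linear form in $z$ can be written as $\mathrm{tr}(\lambda z)$. So the exponent in Eq.~(\ref{eq:sep}) is $\mathrm{tr}f(z)$ for a polynomial $f$ of odd degree at most $2h+1$. For polynomials of odd degree, Weil's bound \cite[Theorem 5.38]{LN} states that $|\sum_z(-1)^{\mathrm{tr}f(z)}|\le(\deg f-1)\sqrt N$. This is at most $2h\sqrt N\le N/8$, because $N\ge256n^2$. \qed
\end{proof}

From now on an admissible family is fixed. A \emph{signing key} is a triple $\kappa=(x,y,\theta)$ with $x,y\in\{0,1\}^\ell$ and $\theta\in\{0,1\}$. For $v=(\beta,\nu)\in\{0,1\}\times\{0,1\}^\ell$ define
\begin{equation}
\chi_\kappa(v)=
\begin{cases}
(-1)^{\nu\cdot x}&\text{if }\beta=0,\\
(-1)^{\theta\oplus\nu\cdot y}&\text{if }\beta=1,
\end{cases}
\qquad O_\kappa|v\rangle=\chi_\kappa(v)|v\rangle .
\end{equation}
The operator $O_\kappa$ consists of $Z$ and controlled-$Z$ gates. The unnormalized vector $|\chi_\kappa\rangle=\sum_v\chi_\kappa(v)|v\rangle$ and the operator $O_\kappa$ satisfy
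\begin{gather}
O_\kappa O_{\kappa'}=O_{\kappa\oplus\kappa'},\label{eq:add}\\
(\mathbb I\otimes H^{\otimes\ell})|\chi_\kappa\rangle=\sqrt N\big(|0,x\rangle+(-1)^\theta|1,y\rangle\big).\label{eq:claw}
\end{gather}

The registers are divided into a set $R_B$ of size $4k$, \emph{owned} by Bob, and a set $R_C$ of size $32k$, \emph{owned} by Charlie. One session of the scheme has three phases.

\medskip
(1) Initial phase

(1.1) Quantum key distribution. For every register $j$, its owner shares a uniform signing key $\kappa_{ij}$ with each $U_i$. He also shares a uniform pair $(w_j,b_j)\in\{0,1\}^\ell\times\{0,1\}$ with Alice. He computes
\[
\kappa_j=(x_j,y_j,\theta_j)=\bigoplus_{i=1}^t\kappa_{ij}
\]
and keeps $(\kappa_j,w_j,b_j)$ as the \emph{verification key} of $j$.

(1.2) Key forwarding. Charlie chooses a uniformly random set $F\subset R_C$ of size $16k$. He sends $F$ and the verification keys of its registers to Bob over a secret and authenticated channel. A one-time pad and a Wegman--Carter tag provide this channel with $O(k\ell)$ key bits.

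\medskip
(2) The blind signature generation phase

(2.1) Quantum channel setup. For every $j$, Alice prepares the state
\begin{equation}
\label{eq:ghz}
\frac1{\sqrt{2N}}\sum_{v\in\{0,1\}^{\ell+1}}|v\rangle_A|v\rangle_{U_1}\cdots|v\rangle_{U_t},
\end{equation}
which is a product of $\ell+1$ GHZ states. She keeps the first share and sends one share to each signatory.

(2.2) Individual signatures. Once $U_i$ holds his shares of all $36k$ registers, he applies $O_{\kappa_{ij}}$ to share $j$. He then applies $H$ to every qubit, measures, and sends the outcomes $S_{ij}\in\{0,1\}^{\ell+1}$ to Charlie. He does this at most once in the session.

(2.3) Combination. Charlie sends the strings $S_j=\bigoplus_iS_{ij}$ to Alice.

(2.4) Completion. For every $j$, Alice applies to her share, in this order,
\[
|v\rangle\mapsto(-1)^{S_j\cdot v}|v\rangle,\qquad
\mathbb I\otimes H^{\otimes\ell},\qquad
|\beta,z\rangle\mapsto(-1)^{c_j(m,z)}|\beta,z\rangle,\qquad
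H^{\otimes(\ell+1)} .
\]
She measures, obtains $(\alpha_j,u_j)\in\{0,1\}\times\{0,1\}^\ell$, and puts $a_j=\alpha_j\oplus c_j(m,w_j)\oplus b_j$. The multiple signature is $\sigma=(a_j,u_j)_{j=1}^{36k}$.

\medskip
(3) The verification phase

A pair $(m,\sigma)$ is \emph{valid at $j$} if
\begin{equation}
\label{eq:valid}
a_j=\theta_j\oplus u_j\cdot(x_j\oplus y_j)\oplus c_j(m,x_j)\oplus c_j(m,y_j)\oplus c_j(m,w_j)\oplus b_j .
\end{equation}

(3.1) Alice gives $(m,\sigma)$ to Bob. He \emph{accepts} it if it is valid at every register of $R_B\cup F$.

(3.2) In a dispute, the pair is shown to Charlie. He \emph{confirms} it if it is invalid at no more than $k$ registers of $R_C$.

\medskip
The attacker consists of Eve and all dishonest participants. She has unbounded quantum computing power and controls every channel except that of Step (1.2). Keys with a dishonest holder are arbitrary and known to her. Keys between two honest participants are uniform and independent of everything else. We treat these keys and the channel of Step (1.2) as ideal; the failure probabilities of their implementations add to the bounds below. The attacker ends by outputting one or two classical pairs, which are then tested as in Steps (3.1) and (3.2). The tests do not rely on any record of earlier messages.

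\begin{theorem}
\label{thm:main}
In one session each signatory receives $36k(\ell+1)$ qubits, returns as many bits, and uses $36k(2\ell+1)$ key bits. The multiple signature has $36k(\ell+1)$ bits. With Lemma~\ref{lem:code}(a), all these numbers are $O(k\log(2+n/k))$, independently of $t$. Moreover:
\begin{enumerate}
\item[(i)] If nobody interferes, Alice's pair is valid at every register with certainty.
\item[(ii)] If Bob and Charlie are honest, the attacker outputs a pair that Bob accepts and Charlie does not confirm with probability at most $2^{-k}$.
\item[(iii)] If some honest signatory has not signed, an honest Bob accepts the attacker's pair with probability at most $2^{-k}$. The same bound holds for confirmation by an honest Charlie.
\item[(iv)] Let some signatory be honest, and let the attacker output two pairs with different messages. Each of the following events has probability at most $2^{-k}$, provided that the verifiers named in it are honest: Bob accepts both pairs; Charlie confirms both; Bob accepts the first and Charlie confirms the second.
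\item[(v)] Until an honest Alice releases her pair, the joint state of all other parties is independent of $m$.
\item[(vi)] If Alice is honest, an honest Bob accepts a pair whose message she has not released with probability at most $2^{-k}$. The same bound holds for confirmation by an honest Charlie.
\end{enumerate}
\end{theorem}

The counts are read off the scheme. We prove (i) now and the other parts in Section~\ref{sec:security}.

\begin{proof}[of (i)]
The outcome $S_{ij}$ multiplies the term $v$ of Eq.~(\ref{eq:ghz}) by a constant times $\chi_{\kappa_{ij}}(v)(-1)^{S_{ij}\cdot v}$. By Eq.~(\ref{eq:add}), Alice's share is proportional to $|\chi_{\kappa_j}\rangle$ after her first operation. By Eq.~(\ref{eq:claw}), the amplitude of the outcome $(\alpha,u)$ is then proportional to
\[
(-1)^{c_j(m,x_j)\oplus u\cdot x_j}+(-1)^{\theta_j\oplus\alpha\oplus c_j(m,y_j)\oplus u\cdot y_j}.
\]
It is nonzero only if the two exponents agree, and this gives Eq.~(\ref{eq:valid}). \qed
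\end{proof}

The new scheme differs from that of Ref.~\cite{ZQZ} in the following ways.

(1) The number of qubits is logarithmic in $n$. For $n=2^{30}$ and $k=64$, the explicit code gives $158{,}976$ qubits per signatory. In Ref.~\cite{ZQZ} each signatory receives more than $6n>6\times10^9$ qubits.

(2) The signature is tied to the message by Eq.~(\ref{eq:valid}), so disputes need no vote.

(3) Security holds against general attacks and against coalitions. Neither a one-way function nor quantum encryption is used.

(4) Keys are used once, but they are short. A key of $4n$ bits, the length used in Ref.~\cite{ZQZ}, lasts a signatory for $\lfloor n/(9k(2\ell+1))\rfloor$ sessions without any assumption.

The scheme also has two costs. Bob has to share a key with each signatory. A dishonest signatory can spoil the combined signature without being identified. If individual verification is wanted, one runs $t$ sessions with one signatory each, which leaves the cost per signatory unchanged and makes the signature $t$ times longer.

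\section{Cryptanalysis of the improved scheme}
\label{sec:security}

An honest verifier has a set $J$ of registers whose verification keys he reveals to nobody. For Bob it is $J=R_B$. For Charlie it is $J=R_C\setminus F$, and we condition on $F$. An accepted pair is valid on all of Bob's set, and a confirmed pair is valid on all but at most $k$ registers of Charlie's set. The next lemma turns bounds for fixed sets of registers into bounds for these tests.

\begin{lemma}
\label{lem:count}
Let $G$ be a random subset of a set $J$ such that
\begin{equation}
\label{eq:cond}
\Pr[I\subseteq G]\le(9/16)^{|I|-2k}\qquad\text{for every fixed }I\subseteq J .
\end{equation}
If $|J|=4k$, then $\Pr[G=J]\le2^{-k}$. If $|J|=16k$, then $\Pr[|G|\ge14k]\le2^{-k}$.
\end{lemma}

\begin{proof}
The first claim follows from $(9/16)^2<1/2$. For the second, note that $\binom{16k}{2k}(1/8)^{2k}(7/8)^{14k}\le1$. A union bound over the sets $I$ of size $14k$ gives
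\[
\binom{16k}{2k}\Big(\frac9{16}\Big)^{12k}\le\Big[8^2\Big(\frac87\Big)^{14}\Big(\frac9{16}\Big)^{12}\Big]^k<0.42^k ,
\]
which is less than $2^{-k}$. \qed
\end{proof}

\subsection{No disavowal}

\subsubsection{A signatory $U_i$ cannot disavow the signature}

A signatory could try to arrange that Bob accepts a signature which Charlie rejects. He could also claim that a confirmed signature was made without him. Parts (ii) and (iii) exclude these two strategies.

\begin{proof}[of (ii)]
Let $B\subseteq R_C$ be the set of registers at which the attacker's pair is invalid. The set $F$ is independent of the keys and hidden from the attacker, so it is independent of $B$. Charlie refuses only if $|B|>k$, and Bob accepts only if $B\cap F=\emptyset$. A uniformly random half of $R_C$ avoids a given set $B$ with probability at most $2^{-|B|}$. \qed
\end{proof}

\begin{proof}[of (iii)]
Suppose that the honest $U_i$ has not signed. Then the attacker's output is independent of his bits $\theta_{ij}$, $j\in J$. Condition on that output and on all other key bits. Eq.~(\ref{eq:valid}) then holds with probability $1/2$ at each $j\in J$, independently. So the set $G$ of valid registers in $J$ satisfies Eq.~(\ref{eq:cond}), and Lemma~\ref{lem:count} applies. \qed
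\end{proof}

\subsubsection{The receiver Bob cannot disavow a correct signature}

Charlie's test uses nothing supplied by Bob, and the proof of (i) treats each register separately. So a correctly generated signature is confirmed with certainty, whatever Bob claims about it. If proof of delivery is also wanted, the classical string $\sigma$ can be posted on a public board as in Ref.~\cite{ZQZ}. Parts (ii), (iv) and (vi) allow the attacker to know it.

\subsection{No forgery}

The main step is the following lemma. It allows the attacker to submit any state for signing and to keep the signed registers unmeasured.

\begin{lemma}
\label{lem:main}
Let $I$ be a set of registers, let the keys $\kappa_j$, $j\in I$, be independent and uniform, and fix arbitrary $w_j,b_j$. An attacker with no information on the $\kappa_j$ prepares any state of these registers and her own memory. The operator $\bigotimes_{j\in I}O_{\kappa_j}$ is applied once. She then measures the whole system and outputs $(m,\sigma)$ and $(m',\sigma')$ with $m\ne m'$. The probability that both pairs are valid at every $j\in I$ is at most $(9/16)^{|I|-2k}$.
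\end{lemma}

\begin{proof}
We may assume that the initial state is pure, say $\sum_v|v\rangle|\varphi_v\rangle$, where $v$ runs over the basis states of the registers in $I$ and $\sum_v\|\varphi_v\|^2=1$. Put
\[
A=\sum_v\big(|v\rangle|\varphi_v\rangle\big)\langle v|,\qquad|\chi\rangle=\bigotimes_{j\in I}|\chi_{\kappa_j}\rangle .
\]
Then $\Tr A^\dagger A=1$, and the state after the operation is $A|\chi\rangle$.

Let $\{M_o\}$ be the attacker's measurement, where the outcome $o$ specifies both pairs. Let $V_{o,j}$ be the set of keys $\kappa$ for which both pairs are valid at $j$, and put
\[
W_{o,j}=\frac1{2N^2}\sum_{\kappa\in V_{o,j}}|\chi_\kappa\rangle\langle\chi_\kappa| .
\]
Each key takes $2N^2$ values and the keys are independent, so the success probability is
\begin{equation}
\label{eq:norm}
\sum_o\Tr\Big(A^\dagger M_oA\bigotimes_{j\in I}W_{o,j}\Big)
\le\max_o\prod_{j\in I}\|W_{o,j}\| .
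\end{equation}
The inequality holds because the operators $A^\dagger M_oA$ are positive and their traces sum to one.

Fix $o$ and $j$, and put
\[
d(z)=c_j(m,z)\oplus c_j(m',z)\oplus(u_j\oplus u'_j)\cdot z .
\]
Adding the two instances of Eq.~(\ref{eq:valid}) shows that every $(x,y,\theta)\in V_{o,j}$ satisfies $d(x)\oplus d(y)=e$, where
\[
e=a_j\oplus a'_j\oplus c_j(m,w_j)\oplus c_j(m',w_j)
\]
does not depend on $(x,y,\theta)$. For given $x$ and $y$, the first instance determines $\theta$. Thus $V_{o,j}$ corresponds to the edges $(x,y)$ of a bipartite graph, each carrying one sign. Every vertex has degree at most $\Delta=\max\{|d^{-1}(0)|,|d^{-1}(1)|\}$.

Let $W'$ be $W_{o,j}$ conjugated by $\mathbb I\otimes H^{\otimes\ell}$. By Eq.~(\ref{eq:claw}), every unit vector $\psi$ satisfies
\[
\langle\psi|W'|\psi\rangle=\frac1{2N}\sum_{\text{edges }(x,y)}|\psi_{0,x}\pm\psi_{1,y}|^2
\le\frac1N\sum_{\text{edges }(x,y)}\big(|\psi_{0,x}|^2+|\psi_{1,y}|^2\big)\le\frac\Delta N .
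\]
Hence $\|W_{o,j}\|\le1$ always. If $j$ separates $m$ and $m'$, Eq.~(\ref{eq:sep}) gives $\Delta\le9N/16$, and so $\|W_{o,j}\|\le9/16$. For every $o$, at least $|I|-2k$ registers of $I$ are separating. The lemma now follows from Eq.~(\ref{eq:norm}). \qed
\end{proof}

\begin{proof}[of (iv)]
Let $U_i$ be honest. For the first event take $J=R_B$, for the second $J=R_C\setminus F$, and for the third $J=F$, conditioning on $F$ in the last two cases. In each case the keys $\kappa_{ij}$, $j\in J$, affect the attacker's view only through Step (2.2) of $U_i$. In the third case this is because both ends of the channel of Step (1.2) are honest.

Let $G\subseteq J$ be the set of registers at which both pairs are valid, and fix $I\subseteq J$. Give the attacker all keys except the $\kappa_{ij}$, $j\in I$, and let her carry out the measurement of $U_i$ herself. She can then simulate everything that precedes the final tests, except one application of $\bigotimes_{j\in I}O_{\kappa_{ij}}$. There is only one application because $U_i$ waits for all registers and signs once.

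Write $\kappa_j=\kappa_{ij}\oplus\kappa'_j$, where $\kappa'_j$ is known to her. The $\kappa_j$, $j\in I$, are uniform and independent of her information, and $O_{\kappa_{ij}}=O_{\kappa_j}O_{\kappa'_j}$ by Eq.~(\ref{eq:add}). She is therefore an attacker of the kind treated in Lemma~\ref{lem:main}, and $G$ satisfies Eq.~(\ref{eq:cond}).

The first event implies $G=J$. Each of the other two implies $|G|\ge14k$. Lemma~\ref{lem:count} completes the proof. \qed
\end{proof}

This covers forgery by Alice, by Eve, by the other signatories and by the other verifier, alone or all together. It also extends to many sessions.

\begin{corollary}
Suppose that $Q$ sessions are set up with independent keys, that each signature names its session, and that an honest signatory signs in $q$ of them. The attacker outputs $q+1$ pairs with distinct messages, all accepted by an honest Bob, with probability at most $2Q\cdot2^{-k}$.
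\end{corollary}

\begin{proof}
Either two pairs belong to the same session, or one belongs to a session in which the signatory has not signed. Apply (iv) and (iii) to each session, giving the attacker the keys of all other sessions. \qed
\end{proof}

Lemma~\ref{lem:main} also gives a result on signing tokens. An issuer can prepare the normalized states of Eq.~(\ref{eq:claw}) for $4k$ registers and hand them over directly. This is a one-time token for $n$-bit messages with private verification, perfect correctness and unconditional forgery probability at most $2^{-k}$. It has $4k(\ell+1)=O(k\log(2+n/k))$ qubits.

Our bounds concern an attacker who sees no verdict before producing her output. If she is shown $\mu$ verdicts, she could have guessed all of them with probability $2^{-\mu}$. Each bound then grows by a factor of at most $2^\mu$, which is offset by replacing $k$ with $k+\mu$.

\subsection{No coalition can learn the signed message}

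\begin{proof}[of (v)]
Before Step (3.1), Alice sends only the shares of Step (2.1), which do not depend on $m$. Her operations in Step (2.4) are local and trace preserving, and she announces no outcome. They therefore do not change the joint state of the other parties, whatever those parties do. \qed
\end{proof}

Alice need not even choose $m$ before Step (2.4). If the message is to remain confidential afterwards, she encrypts the pair in Step (3.1). As in Ref.~\cite{ZQZ}, blindness refers to the content of the message. We do not claim that a released signature cannot be linked to its session.

\subsection{The signed message $m$ cannot be modified}

\begin{proof}[of (vi)]
Let $J$ be the secret set of the honest verifier, and condition on all keys except $(w_j,b_j)$, $j\in J$. If Alice has released nothing, the bits $b_j$ are independent of the attacker's view, and we argue as in (iii).

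Suppose that Alice has released a pair with message $m$. The attacker's view depends on $(w_j,b_j)$ only through $f_j=c_j(m,w_j)\oplus b_j$. For every $m$ the pair $(w_j,f_j)$ is uniform. So the $w_j$ remain independent and uniform given the $f_j$ and the attacker's output $(m',\sigma')$, where $m'\ne m$. Now
\[
c_j(m',w_j)\oplus b_j=f_j\oplus c_j(m,w_j)\oplus c_j(m',w_j).
\]
Validity of $(m',\sigma')$ at $j$ therefore prescribes the value of $c_j(m,w_j)\oplus c_j(m',w_j)$. If $j$ separates $m$ and $m'$, then by Eq.~(\ref{eq:sep}) with $u=0$ this value occurs with probability at most $9/16$. Hence the set of valid registers in $J$ satisfies Eq.~(\ref{eq:cond}), and Lemma~\ref{lem:count} applies. \qed
\end{proof}

This holds even if all signatories are dishonest. The proof of Theorem~\ref{thm:main} is complete.

\section{A lower bound on the number of qubits}
\label{sec:lower}

Consider any scheme for $n$-bit messages with finitely many rounds and finite-dimensional systems. Divide the participants into a side $\mathcal A$ containing Alice and a side $\mathcal S$ containing Bob. They start without entanglement. They may share independent random keys, each known in full to its holders and independent of $m$. At most $s$ qubits, and any number of classical bits, pass between the two sides. At the end Alice holds a classical signature $\sigma$ and Bob holds a classical string $K$. Acceptance is a function of $(K,m,\sigma)$.

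We use three parameters. An honest signature on any message is rejected with probability at most $\eta$. For every strategy of $\mathcal S$, its final states for any two messages are within trace distance $\xi$. Finally, $\varepsilon$ is the best probability with which $\mathcal A$ outputs two accepted pairs with different messages when $\mathcal S$ is honest.

\begin{theorem}
\label{thm:lower}
Suppose that $\eta+\sqrt{2\xi}\le1/100$. Then $\varepsilon\ge0.98\cdot2^{-s}$. If $n>7\cdot2^s$, then also $\varepsilon\ge0.16$. Consequently, $\varepsilon\le2^{-k}$ with $k\ge3$ requires
\[
s\ge\max\{k-1,\ \log(n/7)\}.
\]
\end{theorem}

\begin{proof}
Put $D=2^s$. We first show that $\mathcal A$ can postpone the choice of the message, and then give two attacks.

(1) Postponing the choice. Let both sides run their programs coherently, measuring only the classical messages that they send to the other side. This does not change the distribution of the outputs. Let $\gamma$ consist of these messages and the keys shared between the sides, and let $p_m(\gamma)$ be its probability on input $m$. Given $\gamma$, the joint state is a pure state $|\Phi_{m,\gamma}\rangle$. Its Schmidt rank is at most $D$, because local isometries and projections do not increase the rank and sending a qubit at most doubles it. Let $\rho_{m,\gamma}$ be its reduction to $\mathcal S$, and write $0$ for the all-zero message.

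The coherent program is one of the strategies of $\mathcal S$. By blindness and the Fuchs--van de Graaf inequality \cite{Watrous},
\[
\sum_\gamma\sqrt{p_m(\gamma)p_0(\gamma)}\,\big\|\sqrt{\rho_{m,\gamma}}\sqrt{\rho_{0,\gamma}}\big\|_1\ge1-\xi .
\]
By Uhlmann's theorem \cite{Watrous}, there are unitaries $U_{m,\gamma}$ on the side $\mathcal A$ such that the unit vectors
\[
\sum_\gamma\sqrt{p_0(\gamma)}\,|\gamma\rangle\,U_{m,\gamma}|\Phi_{0,\gamma}\rangle
\quad\text{and}\quad
\sum_\gamma\sqrt{p_m(\gamma)}\,|\gamma\rangle|\Phi_{m,\gamma}\rangle
\]
have inner product at least $1-\xi$. Their trace distance is thus at most $\sqrt{2\xi}$.

Let $M^{m,\gamma}$ be the measurement that applies $U_{m,\gamma}$ and then reads $\sigma$. If $\mathcal A$ runs the protocol on the message $0$ and afterwards uses $M^{m,\gamma}$, it obtains an accepted signature on $m$ with probability at least $1-\eta-\sqrt{2\xi}\ge0.99$. Both attacks begin with this run on the message $0$.

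(2) First attack. Let $\Pi_\gamma$ project onto the support of the reduced state of $\mathcal A$; its rank is at most $D$. Given $\gamma$ and $K$, the side $\mathcal A$ holds a state $\tau\le\Pi_\gamma$. Fix $m_1\ne m_2$, and let $P_i$ be the probability, given $\gamma$ and $K$, that $M^{m_i,\gamma}$ applied to $\tau$ yields an accepted signature on $m_i$.

The attacker applies $M^{m_1,\gamma}$ to her system, and $M^{m_2,\gamma}$ to a freshly prepared state $\Pi_\gamma/\Tr\Pi_\gamma\ge\tau/D$. Given $\gamma$ and $K$, the two outcomes are independent. Therefore
\[
\varepsilon\ge\frac{\mathbb E[P_1P_2]}D\ge\frac{\mathbb E[P_1+P_2-1]}D\ge\frac{0.98}D .
\]

(3) Second attack. Refine each $M^{m,\gamma}$ into rank-one elements. Each outcome then determines a signature $\sigma$ and leaves $\mathcal S$ in a pure state $\varphi$, which lies in the support of $\rho_{0,\gamma}$. Call the outcome \emph{good} if the string $K$ obtained from $\varphi$ accepts $(m,\sigma)$ with probability at least $0.9$. By Markov's inequality, for every $m$ the outcome is good with probability at least $0.9$, averaged over $\gamma$.

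Fix $\gamma$. The unit sphere of the support of $\rho_{0,\gamma}$ lies in a real space of dimension at most $2D$. By the usual volume bound it has a $\frac15$-net of at most $11^{2D}<2^{7D}$ points. So it can be divided into fewer than $2^{7D}$ cells of diameter at most $0.4$. Say that $m$ \emph{visits} a cell if some good outcome of $M^{m,\gamma}$ has its vector in that cell. Call $m$ \emph{isolated} if it is the only visitor of some cell. If $n>7D$, at most $2^{7D}\le2^{n-1}$ messages are isolated.

The attacker chooses $m$ uniformly and applies $M^{m,\gamma}$. With probability at least $0.5-0.1=0.4$, the message is not isolated and the outcome $(\sigma,\varphi)$ is good. In that case some $m'\ne m$ has a good outcome $(\sigma',\varphi')$ with $\|\varphi-\varphi'\|\le0.4$. She outputs $(m,\sigma)$ and $(m',\sigma')$.

The states $\varphi$ and $\varphi'$ are within trace distance $0.4$. Hence the string $K$ obtained from $\varphi$ accepts the first pair with probability at least $0.9$ and the second with probability at least $0.5$. It accepts both with probability at least $0.4$. Thus $\varepsilon\ge0.16>2^{-3}$. \qed
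\end{proof}

For $s=0$ the theorem gives $\varepsilon\ge0.98$, so classical communication and shared keys cannot provide both blindness and unforgeability. This does not conflict with Ref.~\cite{Hara}, where a trusted authority distributes the keys.

Our scheme fits the theorem with $\mathcal S=\{U_i,\text{Bob}\}$, $\eta=\xi=0$, $\varepsilon\le2^{-k}$ and $s=36k(\ell+1)$. Its number of qubits per signatory is therefore optimal up to a constant factor when $k$ is fixed, and also when $n=O(k)$. In general it is optimal up to a factor $O(\min\{k,\log(2+n/k)\})$.

\section{Conclusion}
\label{sec:end}

We have shown that an outsider can change the signed message in the scheme of Ref.~\cite{ZQZ} with probability $64/81$. We then gave a broadcasting multiple blind signature scheme that is perfectly blind and unconditionally secure against disavowal, forgery and modification of the message, including attacks by coalitions. It reduces the number of qubits per signatory from linear in the message length to $O(k\log(2+n/k))$, and it yields signing tokens of the same size. We also proved that $\Omega(k+\log n)$ qubits are necessary.

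The two bounds do not match when both $k$ and $n/k$ grow, and we leave the exact order in that range open. Our analysis also assumes noiseless devices, so a version that tolerates noise and loss would be worth developing.

\begin{thebibliography}{99}

\bibitem{Shor} Shor, P.W.: Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. SIAM J. Comput. 26(5), 1484--1509 (1997)

\bibitem{GC} Gottesman, D., Chuang, I.: Quantum digital signatures. arXiv:quant-ph/0105032 (2001)

\bibitem{Chaum} Chaum, D.: Blind signatures for untraceable payments. In: Crypto '82, 199--203 (1983)

\bibitem{Tian} Tian, Y., Chen, H., Ji, S., et al.: A broadcasting multiple blind signature scheme based on quantum teleportation. Opt. Quantum Electron. 46(6), 769--777 (2014)

\bibitem{JLO} Juels, A., Luby, M., Ostrovsky, R.: Security of blind digital signatures. In: Crypto '97 (1997)

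\bibitem{PS} Pointcheval, D., Stern, J.: Security arguments for digital signatures and blind signatures. J. Cryptol. 13(3), 361--396 (2000)

\bibitem{Gao} Gao, F., Qin, S.J., Guo, F.Z., Wen, Q.Y.: Cryptanalysis of the arbitrated quantum signature protocols. Phys. Rev. A 84, 022344 (2011)

\bibitem{JL} Jacqmin, P.-A., Li\'enardy, J.: Cryptanalysis of four arbitrated quantum signature schemes. arXiv:2603.19985 (2026)

\bibitem{ZQZ} Zhang, W., Qiu, D., Zou, X.: Improvement of a quantum broadcasting multiple blind signature scheme based on quantum teleportation. arXiv:1507.01351 (2015)

\bibitem{ZQZM} Zhang, W., Qiu, D., Zou, X., Mateus, P.: Analyses and improvement of a broadcasting multiple blind signature scheme based on quantum GHZ entanglement. arXiv:1612.03088 (2016)

\bibitem{ZH} Zhang, W., Han, Z.-F.: Quantum broadcasting multiple blind signature protocol based on three-particle partial entanglement. Acta Phys. Sin. 68(7), 070301 (2019)

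\bibitem{XL} Xiao, M., Li, Z.: Quantum broadcasting multiple blind signature with constant size. Quantum Inf. Process. 15 (2016)

\bibitem{Hara} Hara, Y., Seito, T., Shikata, J., Matsumoto, T.: Unconditionally secure blind signatures. In: ICITS 2007 (2009)

\bibitem{Amiri} Amiri, R., Abidin, A., Wallden, P., Andersson, E.: Efficient unconditionally secure signatures using universal hashing. In: ACNS 2018 (2018)

\bibitem{OTUH} Li, B.-H., Xie, Y.-M., Cao, X.-Y., et al.: One-time universal hashing quantum digital signatures without perfect keys. arXiv:2301.01132 (2023)

\bibitem{BS} Ben-David, S., Sattath, O.: Quantum tokens for digital signatures. Quantum 7, 901 (2023)

\bibitem{BSS} Behera, A., Sattath, O., Shinar, U.: Noise-tolerant quantum tokens for MAC. arXiv:2105.05016 (2021)

\bibitem{SZ} Shmueli, O., Zhandry, M.: Unclonable cryptography in linear quantum memory. arXiv:2511.04633 (2025)

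\bibitem{BKVV} Brakerski, Z., Koppula, V., Vazirani, U., Vidick, T.: Simpler proofs of quantumness. In: TQC 2020 (2020)

\bibitem{MPY} Morimae, T., Poremba, A., Yamakawa, T.: Revocable quantum digital signatures. arXiv:2312.13561 (2023)

\bibitem{BCWW} Buhrman, H., Cleve, R., Watrous, J., de Wolf, R.: Quantum fingerprinting. Phys. Rev. Lett. 87, 167902 (2001)

\bibitem{WDKA} Wallden, P., Dunjko, V., Kent, A., Andersson, E.: Quantum digital signatures with quantum key distribution components. arXiv:1403.5551 (2014)

\bibitem{WC} Wegman, M.N., Carter, J.L.: New hash functions and their use in authentication and set equality. J. Comput. Syst. Sci. 22(3), 265--279 (1981)

\bibitem{MVW} Molina, A., Vidick, T., Watrous, J.: Optimal counterfeiting attacks and generalizations for Wiesner's quantum money. In: TQC 2012 (2013)

\bibitem{Mayers} Mayers, D.: Unconditionally secure quantum bit commitment is impossible. Phys. Rev. Lett. 78, 3414 (1997)

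\bibitem{LC} Lo, H.-K., Chau, H.F.: Is quantum bit commitment really possible? Phys. Rev. Lett. 78, 3410 (1997)

\bibitem{Kim} Kim, T., Choi, J.W., Jho, N.S., et al.: Quantum messages with signatures forgeable in arbitrated quantum signature schemes. Phys. Scr. 90(2), 025101 (2015)

\bibitem{LN} Lidl, R., Niederreiter, H.: Finite Fields, 2nd edn. Cambridge University Press (1997)

\bibitem{Watrous} Watrous, J.: The Theory of Quantum Information. Cambridge University Press (2018)

\end{thebibliography}

\end{document}
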